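\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fK}{\mathfrak K}
\newcommand{\td}{\tilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the local law for Dyson Brownian motion\\ with general $\beta$ and potential}
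\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local law and rigidity estimate of Huang and Landon for Dyson Brownian motion with $\beta\ge1$, a general potential and arbitrary bounded initial data. We apply It\^o's formula to one scalar functional of the particles and integrate by parts. No characteristics, lattice of spectral parameters or bootstrap are needed. The resulting statement is stronger than the original one: it allows $C^3$ potentials and times of order one, and its error is of order $\log N/(N\eta)$. As an application we recover the mesoscopic central limit theorem for the Stieltjes transform.
\end{abstract}

\section{Introduction}

Dyson \cite{Dyson} discovered in 1962 that the eigenvalues of a Gaussian matrix diffusion obey a closed system of stochastic differential equations. With a general parameter $\beta\ge1$ and a general potential $V$, the system reads
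\begin{equation}\label{DBM}
\rd\lambda_i=\sqrt{\frac2{\beta N}}\,\rd B_i+\frac1N\sum_{j\ne i}\frac{\rd t}{\lambda_i-\lambda_j}-\frac12V'(\lambda_i)\,\rd t,\qquad 1\le i\le N,
\end{equation}
where the $B_i$ are independent standard Brownian motions. We refer to it as $\beta$-DBM. On the global scale, the empirical measure $\td\mu_t=N^{-1}\sum_i\delta_{\lambda_i(t)}$ follows the deterministic solution $\mu_t$ of a McKean--Vlasov equation \cite{RS,LLX}. We start this solution from $\mu_0=\td\mu_0$. A local law compares the two measures on small scales through their Stieltjes transforms
\[
\td m_t(z)=\int\frac{\rd\td\mu_t(x)}{x-z},\qquad m_t(z)=\int\frac{\rd\mu_t(x)}{x-z}.
\]

Such estimates are the first step of the dynamical approach to universality \cite{EY}. For $\beta=1,2,4$ and quadratic $V$ they can be obtained from the matrix model \cite{LY}, and at equilibrium from loop equations \cite{BMP}. The general case is the main theorem of Huang and Landon \cite[Theorem 3.1]{HL}. Let $V$ be $C^4$ with $V''$ bounded below, let the initial data be bounded, and fix $\delta>0$ and $\fc\ge1$. They proved that, with overwhelming probability,
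\begin{equation}\label{e:HL}
|\td m_t(w)-m_t(w)|\le\frac{M}{N\Im w},\qquad M=(\log N)^{2+2\delta},
\end{equation}
uniformly for $0\le t\ll(\log N)^{-2}$ and for $w$ in a certain domain $\mathcal D_t\subset\{\Im w\ge N^{-\fc}\}$.

Their proof follows $\td m_t-m_t$ along the characteristics of the limiting equation. It requires a study of the flow map and of the domains $\mathcal D_t$, martingale bounds over a lattice of starting points and a dyadic set of times, a bootstrap, and the Helffer--Sj\"ostrand formula. Characteristics were used independently by Bourgade \cite{B}, and they underlie the later works \cite{AH,AL,AgH,HX}. Von Soosten and Warzel \cite{vSW} used random characteristics. Landon and Sosoe \cite[Section 7]{LS} followed the logarithm of the characteristic polynomial along deterministic ones.

The work closest to ours is that of Yu \cite{Yu} on Siegel Brownian motion, a hyperbolic analogue of \eqref{DBM} without a general potential. Yu observes that the difference of the two logarithmic potentials is transported by the average of the two Stieltjes transforms, and that the vertical speed of this transport controls the It\^o terms. This leads to an $O(\log N)$ bound on the counting error. We use both observations. In \cite{Yu} the transport equation is solved along stopped random characteristics. A union bound is then taken over a grid of starting points, and the random flow is inverted and shown to be stable.

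Our main result, Theorem \ref{t:main} below, contains \eqref{e:HL}, and we prove it without solving any transport equation. We follow the single number
\begin{equation}\label{e:Phi}
\Phi_t=\int_{\bC_+}\cosh(u_t(z))\,\omega(z)\,\rd^2z,
\end{equation}
where
\begin{equation}\label{e:u}
u_t(z)=N\int\arg(z-x)\,\rd(\td\mu_t-\mu_t)(x),\qquad
\omega(z)=c_0\Big(\frac{\Im z}{1+|z|^2}\Big)^6.
\end{equation}
Here $\arg$ takes values in $(0,\pi)$, and $c_0$ makes $\omega$ a probability density on the upper half plane $\bC_+$. The function $u_t$ is a smoothed version of the error in the number of particles to the right of $\Re z$.

The argument has two steps. First, $\omega$ vanishes only polynomially at the real axis, so $\log(N\Phi_t)$ bounds the counting error everywhere at once. Second, the transport carries $u_t$ towards the real axis, where $\omega$ is small. After an integration by parts this gives a negative term in $\rd\Phi_t$, which absorbs the It\^o terms for every configuration of the particles. The remainder due to $V$ is bounded by the first step. The drift of $\Phi_t$ is therefore at most $C\Phi_t\log(N\Phi_t)$, and Gronwall's inequality finishes the proof. Rigidity follows with no further estimate.

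Integrating a nonlinear function of the solution against a weight is a classical device for transport equations; see for instance \cite{DL}. Adding an extension of $V'$ to the velocity is an idea from \cite{HL}. Our contribution is the functional \eqref{e:Phi} and the closed inequality that it satisfies.

Section \ref{s:background} defines $\mu_t$ and shows that the particles stay bounded. The only result on $\beta$-DBM that we quote is the law of large numbers defining $\mu_t$. Section \ref{s:rigidity} proves the local law and rigidity. Section \ref{s:CLT} is an application, in which we derive the mesoscopic central limit theorem \cite[Theorem 4.2]{HL} by a shortened form of the original argument. Characteristics appear only there.

We write $z=E+\ri\eta$, and primes on Stieltjes transforms denote derivatives in $z$. The constants $C,c>0$ may depend on $V$ and on the fixed parameters, but not on $N$. The notation $X\ll Y$ means that $X/Y\to0$ as $N\to\infty$. An event has overwhelming probability if its complement has probability $O(N^{-D})$ for every $D$.

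\section{Background on \texorpdfstring{$\beta$}{beta}-DBM}\label{s:background}

Throughout the paper we fix $\beta\ge1$ and $T>0$, take $N\ge2$, and assume the following.

\begin{assumption}\label{a:V}
The potential $V$ is $C^3$, and $V''\ge-2\fK$ for a constant $\fK\ge0$. The initial data are deterministic, with $-\fa\le\lambda_1(0)\le\dots\le\lambda_N(0)\le\fa$ for a constant $\fa>0$.
\end{assumption}

A solution of \eqref{DBM} is a continuous adapted process that is strictly ordered and satisfies the equation for $t>0$. For smooth $f$, It\^o's formula and symmetrization of the interaction give
\begin{equation}\label{e:Ito}
\rd\int f\,\rd\td\mu_t=\Big(\mathcal A(\td\mu_t,f)+\frac{2-\beta}{2\beta N}\int f''\,\rd\td\mu_t\Big)\rd t+\sqrt{\frac2{\beta N^3}}\sum_if'(\lambda_i)\,\rd B_i,
\end{equation}
where
\[
\mathcal A(\mu,f)=\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\rd\mu(x)\rd\mu(y)-\frac12\int V'f'\,\rd\mu.
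\]
If some initial points coincide, we apply It\^o's formula on $[\epsilon,t]$ and let $\epsilon\downarrow0$ once the singular drift has been symmetrized or discarded. The McKean--Vlasov equation is
\begin{equation}\label{e:MV}
\partial_t\int f\,\rd\mu_t=\mathcal A(\mu_t,f),\qquad f\in C_b^2(\bR).
\end{equation}

We will use the following standard form of Gronwall's inequality twice.

\begin{lemma}\label{l:gronwall}
Let $Y$ be a continuous semimartingale, $W$ a continuous local martingale, and $\alpha\ge0$. Suppose that up to a stopping time $\tau$,
\[
\rd Y\le\alpha Y\rd t+\rd W-\tfrac12\rd\langle W\rangle.
\]
Then for each $q>0$, with probability at least $1-e^{-q}$, we have $Y_t\le e^{\alpha t}(Y_0+q)$ for all $t\le\tau$.
\end{lemma}

\begin{proof}
Let $U_t=\int_0^{t\wedge\tau}e^{-\alpha s}\rd W_s$. Since $e^{-\alpha s}\ge e^{-2\alpha s}$, we have $e^{-\alpha t}Y_t\le Y_0+U_t-\frac12\langle U\rangle_t$ for $t\le\tau$. The positive supermartingale $\exp(U-\frac12\langle U\rangle)$ starts at $1$, so it exceeds $e^q$ with probability at most $e^{-q}$.
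\end{proof}

The next bound plays the role of \cite[Proposition 2.5]{HL}. It rests on the usual monotonicity of the interaction, as in \cite[Lemma 4.3.6]{AGZ}.

\begin{proposition}\label{p:bounded}
There is a constant $\fb>\fa$, depending only on $\fa,\fK,|V'(0)|$ and $T$, such that with probability at least $1-2e^{-N}$ we have $|\lambda_i(t)|<\fb$ for all $i$ and all $t\le T$.
\end{proposition}

\begin{proof}
Let $h_1<\dots<h_N$ be the zeros of $He_N(\sqrt N\,\cdot)$, where $He_N$ is the Hermite polynomial solving $He_N''-xHe_N'+NHe_N=0$. It is classical \cite[Chapter VI]{Sz} that
\[
|h_i|\le2,\qquad\frac1N\sum_{j\ne i}\frac1{h_i-h_j}=\frac{h_i}2.
\]
Put $\kappa=1+|V'(0)|+2\fK$, $a(t)=(\fa+2)e^{\kappa t}$ and $y_i(t)=h_i+a(t)$. Then $y_i(0)\ge\fa$ and $0\le y_i\le2a$, so
\[
\frac1N\sum_{j\ne i}\frac1{y_i-y_j}-\frac{V'(y_i)}2\le1+\frac{|V'(0)|}2+\fK y_i\le\kappa a=\dot y_i.
\]
The drift of $\xi_i=\lambda_i-y_i$ is therefore at most
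\[
-\frac1N\sum_{j\ne i}\frac{\xi_i-\xi_j}{(\lambda_i-\lambda_j)(y_i-y_j)}-\frac{V'(\lambda_i)-V'(y_i)}2.
\]
Let $Y=N+N\sum_i(\xi_i)_+^2$, so that $Y_0=N$. It\^o's formula applies because $x_+^2$ has a Lipschitz derivative. The interaction contributes a nonpositive drift to $Y$, since the denominators above are positive and $((\xi_i)_+-(\xi_j)_+)(\xi_i-\xi_j)\ge0$. The potential contributes at most $2\fK Y$, and the second order term at most $2N\le2Y$. The martingale part $W$ satisfies $\rd\langle W\rangle\le8Y\rd t$.

Lemma \ref{l:gronwall} thus applies with $\alpha=2\fK+6$ and $q=N$. With probability at least $1-e^{-N}$, it gives $\lambda_N(t)<\fb:=2a(T)+2e^{\alpha T/2}$ for all $t\le T$. The reflection $x\mapsto-x$ gives the bound on $\lambda_1$.
\end{proof}

The process $\mu_t$ is provided by the following result of Li, Li and Xie.

\begin{theorem}[{\cite[Theorems 1.1, 1.3 and 1.4]{LLX}}]\label{t:LLX}
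Let $V$ be $C^2$, with $V''$ bounded below and $V(x)\ge2\log(1+x^2)$. For distinct initial points, \eqref{DBM} has a unique strong solution. Suppose that, as the number of particles tends to infinity, the initial empirical measures are supported in a fixed compact set and converge weakly to $\mu_0$. Then the empirical measure processes converge in law, as weakly continuous paths on $[0,T]$, to the unique solution of \eqref{e:MV} starting from $\mu_0$.
\end{theorem}

We apply this with $N$ fixed and $\mu_0=\td\mu_0$, using auxiliary systems that start in $[-\fa,\fa]$ and whose size tends to infinity. By Proposition \ref{p:bounded}, the limit satisfies
\begin{equation}\label{e:support}
\operatorname{supp}\mu_t\subset[-\fb,\fb],\qquad0\le t\le T.
\end{equation}
The growth condition on $V$ is no restriction. Adding $C+(|x|-\fb)_+^4$ to $V$ enforces it, and changes neither $\fb$ nor the dynamics inside $[-\fb,\fb]$. Thus $\mu_t$ is the hydrodynamic limit used in \cite{HL}. We will use only its weak continuity, \eqref{e:MV} and \eqref{e:support}. By \eqref{e:support}, equation \eqref{e:MV} holds for all smooth $f$.

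We fix a real function $v\in C_c^2(\bR)$ equal to $V'/2$ on $[-\fb,\fb]$, and write $\nu_t=\td\mu_t-\mu_t$. Finally, the Stieltjes transform $m$ of any probability measure $\mu$ satisfies
\begin{equation}\label{e:ward}
\max\{|m(z)|^2,|m'(z)|\}\le\int\frac{\rd\mu(x)}{|x-z|^2}=\frac{\Im m(z)}\eta\le\frac1{\eta^2}.
\end{equation}

\section{Local law and rigidity of \texorpdfstring{$\beta$}{beta}-DBM}\label{s:rigidity}

We now state the local law and the rigidity estimate.

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{a:V} holds, and fix $\fc\ge1$. There is a constant $C=C(V,\fa,T,\fc)$ such that for every $q\ge\log N$, with probability at least $1-e^{-q}-2e^{-N}$,
\begin{equation}\label{e:main}
|\td m_t(w)-m_t(w)|\le\frac{Cq}{N\Im w}\qquad\text{for all }0\le t\le T\text{ and }\Im w\ge N^{-\fc}.
\end{equation}
\end{theorem}

Let $\td F_t$ and $F_t$ be the distribution functions of $\td\mu_t$ and $\mu_t$. The classical locations are $\gamma_i(t)=\inf\{x:F_t(x)\ge i/N\}$, so that $\gamma_i=-\infty$ for $i\le0$ and $\gamma_i=+\infty$ for $i>N$.

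\begin{corollary}\label{c:rigidity}
In the setting of Theorem \ref{t:main}, and with the same probability,
\[
\gamma_{i-\lceil Cq\rceil}(t)-N^{-\fc}\le\lambda_i(t)\le\gamma_{i+\lceil Cq\rceil}(t)+N^{-\fc}\qquad\text{for all }1\le i\le N\text{ and }0\le t\le T.
\]
\end{corollary}

\begin{remark}
The choice $q=M/C$ gives \eqref{e:HL} with overwhelming probability, on a set of times and spectral parameters that contains the one in \cite[Theorem 3.1]{HL}. It also gives \cite[Corollary 3.2]{HL}, where the shift of the index is $CM\log N$. The choice $q=D\log N$ gives errors of order $\log N$ with probability $1-O(N^{-D})$.
\end{remark}

\subsection{Properties of the functional}

Recall $\Phi_t$, $u_t$ and $\omega$ from \eqref{e:Phi} and \eqref{e:u}. We have $|u_t|\le\pi N$ and $\Phi_t\ge\Phi_0=1$. We identify complex numbers with vectors in the plane. Since $u_t(z)=N\Im\int\log(z-x)\,\rd\nu_t(x)$, its derivative in a direction $\zeta\in\bC$ is
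\begin{equation}\label{e:grad}
\zeta\cdot\nabla u_t=-N\Im\big[\zeta\,(\td m_t-m_t)\big].
\end{equation}
Let $\tau=T\wedge\inf\{t:\max_i|\lambda_i(t)|\ge\fb\}$. We often drop the index $t$. The first property of $\Phi$ is deterministic.

\begin{lemma}\label{l:count}
Let $t\le\tau$ and $0<\ell\le1/N$. Put $L=\log\Phi_t+C\log(1/\ell)$, where $C$ is a large constant depending only on $\fb$. Then
\begin{equation}\label{e:count}
F_t(x-\ell)-\frac LN\le\td F_t(x)\le F_t(x+\ell)+\frac LN,\qquad x\in\bR,
\end{equation}
and for every $C^1$ function $f$,
\begin{equation}\label{e:test}
\Big|\int f\,\rd\nu_t\Big|\le\frac LN\int_{-\fb}^{\fb}|f'|\,\rd x+2\ell\sup_{[-\fb,\fb]}|f'|.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=E+\ri\ell^2$ with $|E|\le\fb$, and consider the square of side $\ell^3$ with lower left corner $z$. On this square $\omega\ge c\ell^{12}$, and $|\nabla u|\le2N\ell^{-2}\le2\ell^{-3}$ by \eqref{e:grad}. Hence $|u|\ge|u(z)|-3$ there. Integrating over the square gives
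\begin{equation}\label{e:point}
\Phi\ge c\,\ell^{18}e^{|u(z)|}.
\end{equation}
Next we compare the argument with step functions, as in \cite[Section 3]{Yu}. If $|x-E|\ge\ell/2$, then $\arg(z-x)$ is within $\arctan(2\ell)\le\pi\ell$ of $\pi\mathbf 1_{x>E}$. So for all $x$,
\[
\mathbf 1_{x>E+\ell/2}-\ell\le\frac1\pi\arg(z-x)\le\mathbf 1_{x>E-\ell/2}+\ell.
\]
Integrating the upper bound against $\td\mu$ and the lower bound against $\mu$, we get
\[
\td F(E-\ell/2)-F(E+\ell/2)\le\frac{|u(z)|}{\pi N}+2\ell\le\frac LN,
\]
where the last step uses \eqref{e:point}. For $|E|>\fb$ the left side is nonpositive. This proves the upper bound in \eqref{e:count}, and exchanging the two measures proves the lower bound.

By \eqref{e:count} we have $|\td F(x)-F(x)|\le L/N+F(x+\ell)-F(x-\ell)$. This gives \eqref{e:test}, because
\[
\int f\,\rd\nu=-\int_{-\fb}^{\fb}f'(\td F-F)\,\rd x,\qquad\int_\bR\big(F(x+\ell)-F(x-\ell)\big)\rd x=2\ell.\qedhere
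\]
\end{proof}

The second property is the key estimate.

\begin{proposition}\label{p:drift}
There is a continuous local martingale $\mathcal M$ such that on $[0,\tau]$,
\begin{equation}\label{e:drift}
\rd\Phi\le C\,\Phi\log(N\Phi)\,\rd t+\rd\mathcal M.
\end{equation}
\end{proposition}

\begin{proof}
We use the notation
\[
\hat m=\frac{\td m+m}2,\qquad A=\frac{\Im\hat m(z)}\eta,\qquad\hat v(z)=v(E)+\ri\eta v'(E),\qquad P_z(x)=\Im\frac1{x-z}.
\]

\emph{Step 1: the equation for $u$.} Take $f(x)=\log(z-x)$ in \eqref{e:Ito} and \eqref{e:MV}. Then $f'(x)=(x-z)^{-1}$, and the difference quotient of $f'$ is $-(x-z)^{-1}(y-z)^{-1}$. Hence
\begin{align*}
\mathcal A(\td\mu,f)-\mathcal A(\mu,f)&=-\frac{\td m^2-m^2}2-\int\frac{v(x)}{x-z}\,\rd\nu(x)\\
&=-(\hat m+\hat v)(\td m-m)-\int\frac{v(x)-\hat v(z)}{x-z}\,\rd\nu(x).
\end{align*}
The imaginary part of the last integrand is
\[
g_z(x)=\big(v(x)-v(E)-v'(E)(x-E)\big)P_z(x).
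\]
Multiplying by $N$, taking imaginary parts and using \eqref{e:grad}, we obtain
\begin{equation}\label{e:du}
\rd u=\Big((\hat m+\hat v)\cdot\nabla u-N\int g_z\,\rd\nu-\frac{2-\beta}{2\beta}\Im\td m'\Big)\rd t+\sqrt{\frac2{\beta N}}\sum_iP_z(\lambda_i)\,\rd B_i.
\end{equation}

\emph{Step 2: the terms other than transport.} We have $|P_z(x)|\le|x-z|^{-1}$ and $|\partial_xP_z(x)|\le|x-z|^{-2}$. Taylor's formula then gives $|\partial_xg_z|\le\frac32\|v''\|_\infty$ for all $z$ and $x$. By \eqref{e:test} with $\ell=1/N$,
\[
\Big|N\int g_z\,\rd\nu\Big|\le C\log(N\Phi).
\]
Since $\beta\ge1$ and $\Im\td m\le2\Im\hat m$, the bound \eqref{e:ward} gives
\[
\Big|\frac{2-\beta}{2\beta}\,\td m'\Big|\le A,\qquad\frac12\frac{\rd\langle u\rangle}{\rd t}=\frac1\beta\int P_z^2\,\rd\td\mu\le2A.
\]
As $|\sinh u|\le\cosh u$, the drift of $\cosh u(z)$ is at most
\begin{equation}\label{e:cosh}
(\hat m+\hat v)\cdot\nabla\cosh u+\big(3A+C\log(N\Phi)\big)\cosh u.
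\end{equation}

\emph{Step 3: integration by parts.} On $[0,\tau]$, the drift and diffusion coefficients of $\cosh u(z)$ are bounded by $C_N(1+\eta^{-2})$ with $C_N$ deterministic. This is integrable against $\omega$. By the stochastic Fubini theorem, the drift of $\Phi$ is at most the integral of \eqref{e:cosh} against $\omega$.

The vector field $\omega(\hat m+\hat v)\cosh u$ is $C^1$ on $\bC_+$. It vanishes at the real axis and is $O(|z|^{-5})$ at infinity. Integration by parts therefore produces no boundary terms, and the drift of $\Phi$ is at most
\begin{equation}\label{e:parts}
\int_{\bC_+}\Big(3A-\frac{\dv(\omega\hat m)}\omega-\frac{\dv(\omega\hat v)}\omega+C\log(N\Phi)\Big)\cosh(u)\,\omega\,\rd^2z.
\end{equation}
We have
\[
\nabla\log\omega=\Big(0,\frac6\eta\Big)-\frac{12(E,\eta)}{1+|z|^2},
\]
and the second vector has length at most $6$. Since $\hat m$ is holomorphic, $\dv\hat m=2\Re\hat m'$. Applying \eqref{e:ward} to $(\td\mu+\mu)/2$, we find
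\[
\frac{\dv(\omega\hat m)}\omega\ge-2|\hat m'|+6A-6|\hat m|\ge4A-6\sqrt A\ge3A-9.
\]
Also,
\[
\frac{\dv(\omega\hat v)}\omega=8v'(E)-12\,\frac{Ev(E)+\eta^2v'(E)}{1+|z|^2}\ge-C.
\]
The terms $3A$ cancel in \eqref{e:parts}. Since $\log(N\Phi)\ge\log2$, this proves \eqref{e:drift}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $Y=\log(N\Phi)$ and $\rd W=\rd\mathcal M/\Phi$. Proposition \ref{p:drift} and It\^o's formula give
\[
\rd Y\le CY\rd t+\rd W-\tfrac12\rd\langle W\rangle\quad\text{on }[0,\tau],\qquad Y_0=\log N\le q.
\]
By Lemma \ref{l:gronwall} and Proposition \ref{p:bounded}, with probability at least $1-e^{-q}-2e^{-N}$ we have $\tau=T$ and $\sup_{t\le T}Y_t\le2e^{CT}q$. On this event we apply Lemma \ref{l:count} with $\ell=N^{-\fc-1}$, so that $L\le Cq$ for all $t\le T$. For $\Im w\ge N^{-\fc}$, the bound \eqref{e:test} shows that
\begin{equation}\label{e:general}
\Big|\int f\,\rd\nu_t\Big|\le\frac{\pi L}{N\Im w}+\frac{2\ell}{(\Im w)^2}\le\frac{Cq}{N\Im w}\qquad\text{whenever }|f'(x)|\le\frac1{|x-w|^2}.
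\end{equation}
The choice $f(x)=(x-w)^{-1}$ gives \eqref{e:main}.\qed

\subsection{Proof of Corollary \ref{c:rigidity}}

We work on the same event, with the same $\ell$, and set $n=\lceil Cq\rceil\ge L$. Since $\td F(\lambda_i)\ge i/N$, \eqref{e:count} gives $F(\lambda_i+\ell)\ge(i-n)/N$, that is, $\gamma_{i-n}\le\lambda_i+\ell$. If $i+n\le N$, then \eqref{e:count} also gives $\td F(\gamma_{i+n}+\ell)\ge i/N$, that is, $\lambda_i\le\gamma_{i+n}+\ell$. If $i+n>N$, the upper bound is trivial.\qed

\section{Application to the mesoscopic central limit theorem}\label{s:CLT}

In this section we derive \cite[Theorem 4.2]{HL}, with $V\in C^3$ in place of $V\in C^5$. The strategy is that of \cite[Section 4]{HL}: along a characteristic, $\td m-m$ is a martingale up to small errors. The proof is shorter because \eqref{e:general} bounds all the random error terms directly, and because no derivatives of the flow map are needed. We take $T=1$ and $N$ large, and $M$ is as in \eqref{e:HL}.

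\begin{assumption}\label{a:regular}
There are an energy $E_*$, scales $N^{-1}\le\eta_*\ll r\le1$ and a constant $\fd\ge1$ such that $\fd^{-1}\le\Im m_0\le\fd$ on the rectangle $Q=\{|E-E_*|\le r,\ \eta_*\le\eta\le1\}$.
\end{assumption}

\begin{theorem}\label{t:CLT}
Suppose that Assumptions \ref{a:V} and \ref{a:regular} hold, and let $\eta_*\ll t\ll\min\{r/\log N,(\log N)^{-2}\}$. Fix $c_1,\dots,c_k\in\bC$. Let $w_1,\dots,w_k$ satisfy $|\Re w_j-E_*|\le r/2$ and $M^2/N\ll\Im w_j\ll t/(M\log N)$, and put $\Gamma_j=N\Im w_j\,(\td m_t(w_j)-m_t(w_j))$. Then
\[
\bE\exp\Big(\ri\Re\sum_jc_j\Gamma_j\Big)=e^{-\Sigma/2}+O(\varepsilon),
\]
where
\[
\Sigma=-\sum_{j,l}\frac{c_j\bar c_l\Im w_j\Im w_l}{\beta(w_j-\bar w_l)^2},\qquad
\varepsilon=\frac{M^2}{N\min_j\Im w_j}+\frac{M\log N\max_j\Im w_j}t.
\]
\end{theorem}

\subsection{Regularity of the limiting Stieltjes transform}

We use the curves $z_s=E_s+\ri\eta_s$ that solve
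\begin{equation}\label{e:char}
\dot z_s=-m_s(z_s)-v(E_s).
\end{equation}
The height $\eta_s$ increases backward in time, and the vector field is bounded and Lipschitz away from the real axis. Hence every terminal condition $z_\sigma=w\in\bC_+$ determines a curve on $[0,\sigma]$, which depends continuously on $w$. Equation \eqref{e:MV}, with $f=(x-z)^{-1}$ and $f=(x-z)^{-2}$, gives
\begin{equation}\label{e:along}
\frac{\rd}{\rd s}m_s(z_s)=\int\frac{v(x)-v(E_s)}{(x-z_s)^2}\,\rd\mu_s,\qquad
\frac{\rd}{\rd s}m_s'(z_s)=m_s'(z_s)^2+2\int\frac{v(x)-v(E_s)}{(x-z_s)^3}\,\rd\mu_s.
\end{equation}
In this section we put $A_s=\Im m_s(z_s)/\eta_s=-\frac{\rd}{\rd s}\log\eta_s$. Since $v$ is Lipschitz and $|\Im(x-z)^{-2}|=2\eta|x-E|/|x-z|^4$, along the curve we have
\begin{equation}\label{e:alongbounds}
\Big|\frac{\rd}{\rd s}\Im m_s\Big|\le C\Im m_s,\qquad
\Big|\frac{\rd}{\rd s}m_s\Big|\le C(1+A_s),\qquad
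\Big|\frac{\rd}{\rd s}m_s'\Big|\le|m_s'|^2+CA_s.
\end{equation}

\begin{lemma}\label{l:regular}
In the setting of Theorem \ref{t:CLT}, let $0\le\sigma\le t$ and let $z_\sigma=w$ lie in the rectangle
\[
Q_\sigma=\Big\{|E-E_*|\le\frac{3r}4,\quad\frac{N^{-1}+t-\sigma}{4\fd}\le\eta\le\frac12\Big\}.
\]
Then for $0\le s\le\sigma$,
\[
\eta_s\ge\Im w+\frac{\sigma-s}{2\fd},\qquad|z_s-w|\le Ct\log N,\qquad|m_s'(z_s)|\le\frac Ct.
\]
In particular, $|m_\sigma'|\le C/t$ on $Q_\sigma$.
\end{lemma}

\begin{proof}
Suppose first that $z_0\in Q$, and put $\rho=\Im m_0(z_0)\in[\fd^{-1},\fd]$. The first bound in \eqref{e:alongbounds} gives
\begin{equation}\label{e:height}
\eta_s=\Im w+(1+O(t))\,\rho\,(\sigma-s).
\end{equation}
This proves the first claim and shows that $\eta_0\ge t/(4\fd)\gg\eta_*$. Moreover, $\int_0^\sigma A_s\rd s=\log(\eta_0/\Im w)\le C\log N$. Integrating $|m_0'|\le\fd/\eta$ down from height $1$ gives $|m_0(z_0)|\le C\log N$. The second bound in \eqref{e:alongbounds} then gives $|m_s(z_s)|\le C\log N$, and the second claim follows.

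Since $t\log N\ll r$, these bounds place $z_0$ in the interior of $Q$. So the set of $w\in Q_\sigma$ for which $z_0\in Q$ is both open and closed in $Q_\sigma$. It contains $E_*+\ri/2$, whose curve has bounded speed. It is therefore all of $Q_\sigma$.

For the third claim we first show that
\begin{equation}\label{e:strict}
\sigma|m_0'(z_0)|\le1-c.
\end{equation}
If $\eta_0\ge2\fd t$, this follows from $|m_0'(z_0)|\le\fd/\eta_0$. Otherwise $\eta_*\ll\eta_0\ll r$. The function $m_0(\cdot+\ri\eta_*)$ is the Stieltjes transform of the density $\pi^{-1}\Im m_0(x+\ri\eta_*)$. Write this density as $(\pi\fd)^{-1}\mathbf 1_{|x-E_*|\le r}$ plus a nonnegative remainder. At the point $z_0-\ri\eta_*$, the transform of the first part has imaginary part $\fd^{-1}+o(1)$ and derivative $O(1/r)$. The inequality $|m'|\le\Im m/\eta$ applies to the remainder, so
\[
|m_0'(z_0)|\le\frac{\rho-\fd^{-1}+o(1)}{\eta_0-\eta_*}+\frac Cr.
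\]
By \eqref{e:height}, $\sigma\rho\le(1+o(1))\eta_0$. Hence $\sigma|m_0'(z_0)|\le1-\fd^{-2}+o(1)$, which proves \eqref{e:strict}.

The third bound in \eqref{e:alongbounds} gives
\[
|m_s'(z_s)|\le y+\int_0^s|m_\theta'(z_\theta)|^2\rd\theta,\qquad y=|m_0'(z_0)|+C\log N.
\]
Here $y\le C/t$ because $\eta_0\ge t/(4\fd)$, and $\sigma y\le1-c/2$ by \eqref{e:strict}. Comparison with the corresponding integral equation yields $|m_s'(z_s)|\le y/(1-sy)\le C/t$.
\end{proof}

\subsection{Proof of Theorem \ref{t:CLT}}

Let $\Omega$ be the event on which \eqref{e:general} holds with $q=M$ and $\fc=1$, and on which $\tau=T$. Its complement has probability $O(1/N)=O(\varepsilon)$. All random quantities below are estimated on $\Omega$.

Let $z_j(s)$ be the curve \eqref{e:char} with $z_j(t)=w_j$, and let $\eta_j(s)$ be its height. By Lemma \ref{l:regular},
\begin{equation}\label{e:integrals}
\int_0^t\frac{\rd s}{\eta_j}\le C\log N,\qquad\int_0^t\frac{\rd s}{\eta_j^p}\le\frac C{(\Im w_j)^{p-1}},\quad p=2,3,4,
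\end{equation}
and the disc of radius $\eta_j/2$ around $z_j(s)$ lies in $Q_s$. Cauchy's estimate gives
\begin{equation}\label{e:cauchy}
|m_s^{(p)}(z)|\le\frac C{t\,\eta_j^{p-1}}\qquad\text{for }|z-z_j|\le\eta_j/4,\quad p=1,2,3.
\end{equation}

\emph{Step 1: reduction to a martingale.} By \eqref{e:Ito}, \eqref{e:char} and \eqref{e:along}, the drift of $(\td m_s-m_s)(z_j(s))$ is
\[
(\td m_s-m_s)\,\td m_s'+\int\frac{v(x)-v(\Re z_j)}{(x-z_j)^2}\,\rd\nu_s+\frac{2-\beta}{2\beta N}\,\td m_s''.
\]
By \eqref{e:general}, the integral is $O(M/(N\eta_j))$, and $|\td m_s^{(p)}-m_s^{(p)}|\le CM/(N\eta_j^{p+1})$ at $z_j$ for $p=0,1,2$. Together with \eqref{e:cauchy}, this bounds the drift by
\[
\frac{CM}{N\eta_j}\Big(\frac1t+\frac M{N\eta_j^2}\Big).
\]
Integrating with \eqref{e:integrals}, we obtain $\Gamma_j=X_j(t)+O(\varepsilon)$, where $X_j(0)=0$ and
\[
\rd X_j=-\Im w_j\sqrt{\frac2{\beta N}}\sum_i\frac{\rd B_i}{(\lambda_i-z_j)^2}.
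\]

\emph{Step 2: the covariations.} The brackets $\langle X_j,X_l\rangle_t$ and $\langle X_j,\bar X_l\rangle_t$ are given by
\[
\frac2\beta\Im w_j\Im w_l\int_0^t\!\int\frac{\rd\td\mu_s(x)}{(x-z_j)^2(x-\zeta)^2}\,\rd s,
\]
with $\zeta=z_l$ and $\zeta=\bar z_l$ respectively. Apply \eqref{e:general} at whichever of $z_j,z_l$ is lower. It shows that the inner integral is $I_s+O(M/(N\eta_j^2\eta_l^2))$, where
\begin{equation}\label{e:I}
I_s=\int\frac{\rd\mu_s(x)}{(x-z_j)^2(x-\zeta)^2}=\frac{m_s'(z_j)+m_s'(\zeta)}{(z_j-\zeta)^2}-2\,\frac{m_s(z_j)-m_s(\zeta)}{(z_j-\zeta)^3}.
\end{equation}

For $\zeta=z_l$ we have $I_s=O(1/(t\eta_j\eta_l))$. If $|z_j-z_l|\ge\max\{\eta_j,\eta_l\}/4$, this follows from \eqref{e:I}, since $|m_s'|\le C/t$ on the convex set $Q_s$. Otherwise it follows from \eqref{e:cauchy} and the identity
\[
I_s=\int_0^1\theta(1-\theta)\,m_s'''\big(\theta z_j+(1-\theta)z_l\big)\,\rd\theta.
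\]

For $\zeta=\bar z_l$ we have $|z_j-\zeta|^2\ge\eta_j\eta_l$. Equation \eqref{e:char} gives $\frac{\rd}{\rd s}(z_j-\zeta)=-(m_s(z_j)-m_s(\zeta))+O(|z_j-\zeta|)$. Hence \eqref{e:I} becomes
\[
I_s=-\frac{\rd}{\rd s}\frac1{(z_j-\bar z_l)^2}+O\Big(\frac1{t\eta_j\eta_l}\Big).
\]

We integrate in $s$, bounding the errors by the Cauchy--Schwarz inequality and \eqref{e:integrals}. Since $|z_j(0)-\bar z_l(0)|\ge t/\fd$, the boundary term at $s=0$ also contributes $O(\varepsilon)$. Thus
\[
\langle X_j,X_l\rangle_t=O(\varepsilon),\qquad\langle X_j,\bar X_l\rangle_t=-\frac{2\Im w_j\Im w_l}{\beta(w_j-\bar w_l)^2}+O(\varepsilon).
\]

\emph{Step 3: the characteristic function.} By Step 2, the martingale $Z=\Re\sum_jc_jX_j$ satisfies $\langle Z\rangle_t=\Sigma+O(\varepsilon)$ on $\Omega$, and $\Sigma=O(1)$. Stop $Z$ when its bracket reaches $|\Sigma|+1$, which does not change it on $\Omega$. Then $\exp(\ri Z+\frac12\langle Z\rangle)$ is a bounded martingale with mean one. It follows that $\bE e^{\ri Z_t}=e^{-\Sigma/2}+O(\varepsilon)$. Together with Step 1, this proves the theorem.\qed

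\end{document}
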